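\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\mO}{\mathcal O}
\newcommand{\mM}{\mathcal M}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\KK}{\mathtt K}
\newcommand{\rb}{\overline\rho}
\newcommand{\tb}{\overline\tau}
\newcommand{\sbar}{\overline\sigma}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\sT}{\mathsf T}
\newcommand{\cycb}{\overline{\mathrm{cyc}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Speh}{Speh}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\wt}{wt}
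\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{maindef}[mainthm]{Definition}
\newtheorem{mainconj}[mainthm]{Conjecture}
\newtheorem{mainrem}[mainthm]{Remark}
\numberwithin{equation}{section}

\title{The Breuil--M\'ezard multiplicities when $l\ne p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a non-archimedean local field of residue characteristic $l$, and let $\rb$ be an $n$-dimensional mod $p$ representation of $G_K$, where $p\ne l$. When $\rb$ is semisimple we compute all its Breuil--M\'ezard multiplicities, and the Hilbert--Samuel multiplicity of the special fiber of each of its fixed type deformation rings, by counting configurations of lattice paths. There is no restriction on $K$, $n$ or $p$, and the determinant may be fixed or not. For arbitrary $\rb$ we prove the fixed determinant Breuil--M\'ezard conjecture at every prime $p\ne l$, subject to a condition on central characters which we show to be necessary.
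\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction}

Let $K$ be a non-archimedean local field, of either characteristic, whose residue field has $q$ elements and characteristic $l$. Fix a finite extension $L/\Q_p$ with ring of integers $\mO$, uniformizer $\lambda$ and residue field $\F$, and a continuous representation $\rb:G_K\to\GL_n(\F)$. We always take $L$ large enough for $\rb$. For $K=\Q_p$ and $n=2$, Breuil and M\'ezard \cite{BM} conjectured a formula for the Hilbert--Samuel multiplicities of the deformation rings of $\rb$. Their conjecture has two parts. The first says that these multiplicities are governed by integers $\mu_{\sbar}(\rb)$, indexed by the irreducible mod $p$ representations $\sbar$ of $\KK=\GL_n(\mO_K)$. The second gives the values of these integers.

From now on $l\ne p$. Shotton \cite{S18} formulated an analog of the first part in terms of cycles, and proved it for $K/\Q_l$ and $p>2$. Yao transferred this result to function fields \cite[Corollary 8]{Y}. His main theorem \cite[Theorem 5]{Y} concerns a finer version with fixed determinant, for function fields with $p\nmid n(n-1)(l-1)$. Both authors use patching, and both leave the second part open (see \cite[\S1]{S18} and \cite[\S4.1]{Y}). The multiplicities can be read off from Shotton's computations when $n=2$ and $p>2$ \cite{S16}, and when $\rb$ is a sufficiently general point of a component of the moduli space of tame representations \cite{S22}.

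We determine the multiplicities at the semisimple points, which are the most singular ones, for all $K$, $n$ and $p$. We also remove the hypotheses on $K$ and $p$ from Yao's theorem.

For a Galois inertia type $\tau$ (this includes the monodromy), let $R^{\square,\tau}$ be the reduced quotient of the framed deformation ring $R^\square=R^\square_{\rb}$ cut out by the closure of the $\overline L$-points of type $\tau$. Given a character $\chi:G_K\to\mO^\times$ lifting $\det\rb$, define $R^{\square,\chi}$ and $R^{\square,\tau,\chi}$ in the same way using lifts of determinant $\chi$. We write $\mZ(\cdot)$ for the group of cycles of top dimension, $Z(\cdot)$ for the cycle of a quotient ring, and $e(\cdot)$ for the Hilbert--Samuel multiplicity of a ring or a cycle.

Let $\mathrm R_L(\KK)$ and $\mathrm R_\F(\KK)$ be the Grothendieck groups of finite dimensional smooth representations. Let $\pi_\tau$ be the restriction to $\KK$ of any generic irreducible representation of $\GL_n(K)$ whose parameter has type $\tau$. The cycle maps on $\mathrm R_L(\KK)$ are
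\[
\cyc(\sigma)=\sum_\tau\dim\Hom_\KK(\sigma,\pi_\tau)\,Z(R^{\square,\tau}),\qquad
\cyc^\chi(\sigma)=\sum_\tau\dim\Hom_\KK(\sigma,\pi_\tau)\,Z(R^{\square,\tau,\chi}).
\]
Let $\omega_\chi$ be the character of $\mO_K^\times$ attached to $\chi|_{I_K}$ by class field theory. Let $\mathrm R_L(\KK)_\chi$ and $\mathrm R_\F(\KK)_\chi$ be the subgroups generated by the representations with central character $\omega_\chi$, respectively $\overline\omega_\chi$. Reduction mod $\lambda$, of representations or of cycles, is denoted by $\red$.

\begin{mainconj}[Shotton, Yao]\label{conj:BM}
There are homomorphisms
\[
\cycb:\mathrm R_\F(\KK)\to\mZ(R^\square/\lambda),\qquad
\cycb^{\chi}:\mathrm R_\F(\KK)_\chi\to\mZ(R^{\square,\chi}/\lambda)
\]
such that $\cycb\circ\red=\red\circ\cyc$ on $\mathrm R_L(\KK)$, and $\cycb^{\chi}\circ\red=\red\circ\cyc^\chi$ on $\mathrm R_L(\KK)_\chi$.
\end{mainconj}

The \emph{Breuil--M\'ezard multiplicities} are $\mu_{\sbar}(\rb)=e(\cycb(\sbar))$ and $\mu^\chi_{\sbar}(\rb)=e(\cycb^{\chi}(\sbar))$.

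\begin{mainthm}[Theorem \ref{thm:BM}]\label{intro:BM}
Conjecture \ref{conj:BM} holds for all $K$, $n$, $p\ne l$, $\rb$ and $\chi$, and both maps are unique. The fixed determinant statement remains true with the subscripts $\chi$ removed if and only if $p\nmid q-1$.
\end{mainthm}

\begin{mainrem}
The condition on central characters does not appear in \cite[Conjecture 2 and Theorem 5]{Y}, but it is needed there too. Take $K=\F_4(\!(t)\!)$, $n=2$, $p=3$, and $\rb$ and $\chi$ trivial. If $\eta$ is a cubic character of $\mO_K^\times$, then $1$ and $\eta\circ\det$ have the same reduction. But $\cyc^\chi(1)$ is the unramified component, while $\cyc^\chi(\eta\circ\det)=0$.
\end{mainrem}

The formula for the multiplicities needs some notation from Section \ref{sec:Gal}. Let $\widetilde P_K$ be the kernel of the tame character $I_K\twoheadrightarrow\Z_p$, and let $\delta$ run over its irreducible representations up to $G_K$-conjugacy. A mod $p$ inertia type $\tb$ amounts to a family of partitions $\tb(\delta)$. Let $p^{v(\tb)}$ be the largest power of $p$ dividing the dimensions of all indecomposable summands of $\tb$. Definition \ref{def:b} gives integers $b(\tau,\tb)\ge0$, which are coefficients in products of monomial symmetric functions. Put
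\[
\Pi_{\tb}=\bigoplus_\tau\pi_\tau^{\oplus b(\tau,\tb)},
\]
and let $\langle\sbar,\Pi_{\tb}\rangle$ be the inner product of its character with the Brauer character of $\sbar$.

\begin{maindef}\label{def:paths}
Let $A$ be a set of boxes in an $r\times r$ array, indexed like the entries of a matrix. For each $i$, a path enters row $i$ from the left, heading east. It goes straight through the boxes not in $A$. At each box of $A$ it turns, from east to north or from north to east. If it leaves through the top of column $j$, draw an arrow $i\to j$. The resulting graph on $\{1,\dots,r\}$ is a disjoint union of directed chains and cycles. We call $A$ \emph{acyclic} if there are no cycles. A loop counts as a cycle, and an isolated vertex as a chain of size $1$.
\end{maindef}

Suppose that $\rb=\rb_1\oplus\dots\oplus\rb_r$ with each $\rb_i$ absolutely irreducible, and put
\[
\Omega(\rb)=\{(i,j):\rb_i\cong\rb_j(1)\}.
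\]
If $A\subset\Omega(\rb)$ is acyclic, the $\rb_i$ along any one chain all contain the same $\delta$. Let $\tb_A$ be the type whose partition at $\delta$ lists the sizes of the chains belonging to $\delta$. Our main result is the following.

\begin{mainthm}[Theorem \ref{thm:main}]\label{intro:main}
Let $K$, $n$ and $p\ne l$ be arbitrary, and let $\rb$ be semisimple. With $A$ running over the acyclic subsets of $\Omega(\rb)$, we have
\begin{align*}
\mu_{\sbar}(\rb)&=\sum_A\langle\sbar,\Pi_{\tb_A}\rangle,&
e(R^{\square,\tau}/\lambda)&=\sum_A b(\tau,\tb_A),\\
\mu^\chi_{\sbar}(\rb)&=\sum_A p^{v(\tb_A)}\langle\sbar,\Pi_{\tb_A}\rangle,&
e(R^{\square,\tau,\chi}/\lambda)&=\sum_A p^{v(\tb_A)}\,b(\tau,\tb_A).
\end{align*}
In the second line, $\sbar$ has central character $\overline\omega_\chi$ and $\det\tau=\chi|_{I_K}$.
\end{mainthm}

For example, let $\rb$ be trivial and $q\equiv1\bmod p$. The multiplicity for the Steinberg type is then the number of subsets of the $n\times n$ array whose graph is a single chain. This is $1,4,72$ for $n=1,2,3$. Fixing the determinant multiplies it by the $p$-part of $n$.

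The proof of Theorem \ref{intro:BM} uses no patching. We show that the character of $\Pi_{\tb}$ vanishes on $p$-singular elements, because $\KK$ acts freely on the Lubin--Tate tower. This kind of argument goes back to Deligne and Lusztig \cite[\S3]{DL}, and the perfectness behind it was exploited for this tower by Dat \cite{D12}.

For Theorem \ref{intro:main} we express the components of the special fiber through spaces of representations with a stable flag, as in coherent Springer theory \cite{He,BCHN}. We degenerate these to the tangent cone at $\rb$ and apply torus localization. The Yang--Baxter equation then turns the resulting sum of rational functions into a count. This last step adapts the method of Garbali--Zinn-Justin \cite{GZ} and Garbali--Gunna \cite{GG}, who relate shuffle algebras and the commuting variety to lattice paths. Related path formulas for characteristic classes are due to Knutson--Zinn-Justin \cite{KZ} and Elkin \cite{El}.

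\begin{mainrem}
We do not obtain a formula for the multiplicities when $\rb$ is not semisimple. For such $\rb$ we determine $\cycb$ and $\cycb^{\chi}$ as cycles, and we bound the multiplicities of the deformation rings by their values at $\rb^{\mathrm{ss}}$. Example \ref{ex:nonss} shows that a rule as uniform in $p$ as the one above cannot hold for all $\rb$. We also do not address the signs of the integers $\langle\sbar,\Pi_{\tb}\rangle$.
\end{mainrem}

\subsection{Organization of the paper}

Section \ref{sec:Gal} computes the special fibers of the fixed type deformation rings as cycles. Section \ref{sec:Rep} proves the vanishing property of $\Pi_{\tb}$. In Section \ref{sec:BM} we prove Theorem \ref{intro:BM} and reduce Theorem \ref{intro:main} to Proposition \ref{prop:main}, whose proof occupies Sections \ref{sec:cone} and \ref{sec:paths}. Section \ref{sec:compare} gives examples and discusses representations which are not semisimple.

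\section{Galois deformations}\label{sec:Gal}

\subsection{Reduction to the tame quotient}

The group $\widetilde P_K$ has pro-order prime to $p$, so we may identify its irreducible representations in characteristics $0$ and $p$. Choose one, $\delta$, in each $G_K$-orbit. Let $G_\delta$ be its stabilizer, and put
\[
I_\delta=G_\delta\cap I_K,\qquad q_\delta=q^{[G_K:G_\delta I_K]},\qquad u_\delta=[I_K:I_\delta]\dim\delta .
\]
The group $T_\delta=G_\delta/\widetilde P_K\cong\Z_p\rtimes\widehat\Z$ has topological generators $s_\delta,\varphi_\delta$ with $\varphi_\delta s_\delta\varphi_\delta^{-1}=s_\delta^{q_\delta}$.

\begin{lemma}[{\cite[2.4.11--2.4.13]{CHT}, \cite[Lemma 2.3]{S18}}]\label{lem:tame}
For $L$ large, $\delta$ extends to a representation $\widetilde\delta$ of $G_\delta$ on a free $\mO$-module. The functor
\[
(\rho_\delta)_\delta\longmapsto\rho=\bigoplus_\delta\Ind_{G_\delta}^{G_K}(\widetilde\delta\otimes\rho_\delta)
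\]
is an equivalence from families of representations of the $T_\delta$ to representations of $G_K$. It makes $R^\square_{\rb}$ a power series ring over $\widehat\bigotimes_\delta R^\square_{\rb_\delta}$.
\end{lemma}

This is Clifford theory for the subgroup $\widetilde P_K$, and is valid for every $K$ and every $p\ne l$.

The restriction $\rho|_{I_K}$ amounts to the conjugacy classes of the $\rho_\delta(s_\delta)$. In characteristic $p$ these are unipotent. So a mod $p$ inertia type $\tb$ is a family of partitions $\tb(\delta)$, and its indecomposable summands have dimensions $u_\delta\tb(\delta)_i$. In characteristic $0$, an inertia type $\tau$ is a family of partitions $\tau(\delta,o)$. Here $o$ runs over the orbits of $\zeta\mapsto\zeta^{q_\delta}$ on the roots of unity of $p$-power order, and $\tau(\delta,o)$ is the Jordan type of $\rho_\delta(s_\delta)$ at any eigenvalue in $o$. Only the finitely many types with $\dim\rho_\delta=n_\delta:=\dim\rb_\delta$ for all $\delta$ are relevant to $\rb$.

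We write $\mathsf m_\kappa$ and $\mathsf e_\kappa$ for the monomial and elementary symmetric functions attached to a partition $\kappa$.

\begin{definition}\label{def:b}
Put $b(\tau,\tb)=\prod_\delta b_\delta$, where $b_\delta$ is the coefficient of $\mathsf m_{\tb(\delta)}(t_1,t_2,\dots)$ in
\[
\prod_o\mathsf m_{\tau(\delta,o)}\big(t_1^{|o|},t_2^{|o|},\dots\big).
\]
\end{definition}

\subsection{Cycles and reduction}

In this subsection we treat one $\delta$ and omit it from the notation. Let $\mM(n,q)$ be the $\mO$-scheme of pairs $(\Sigma,\Phi)\in\GL_n\times\GL_n$ with $\Phi\Sigma\Phi^{-1}=\Sigma^q$. Its completed local rings at the $\F$-points with $\Sigma$ unipotent are the framed deformation rings for the group $T$.

\begin{lemma}[Helm; {\cite[Theorem 2.5, Proposition 2.6]{S18}, \cite[Proposition 2.1]{S22}}]\label{lem:Helm}
The scheme $\mM(n,q)$ is reduced, and flat over $\mO$ of pure relative dimension $n^2$. The irreducible components of a geometric fiber are the closures of the loci where $\Sigma$ lies in a given conjugacy class.
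\end{lemma}

Let $C_\tau$ be the irreducible component of $\mM(n,q)$ attached to $\tau$. Let $D_\kappa$ be the reduced component of the special fiber on which $\Sigma$ is generically unipotent of Jordan type $\kappa$. The next result is a form of the main computation of \cite{S22}. We include a proof.

\begin{proposition}\label{prop:red}
We have $[C_\tau\otimes\F]=\sum_\kappa b(\tau,\kappa)[D_\kappa]$. In particular, the component $C_\kappa$ of unipotent type $\kappa$ has special fiber $[D_\kappa]$.
\end{proposition}

\begin{proof}
Since $\Sigma$ is unipotent on $C_\tau\otimes\F$, only the $D_\kappa$ occur. Fix $\kappa$. After enlarging $L$, choose $a_i\in\F^\times$ which are distinct modulo powers of $q$. Let $V_i=\F[\xi]/(\xi-1)^{\kappa_i}$, where $\Sigma$ is multiplication by $\xi$ and $\Phi(g(\xi))=a_ig(\xi^q)$. Then $V=\bigoplus V_i$ is a point of $D_\kappa$.

For $i\ne j$, the constituents of $\Hom(V_i,V_j)$ are unramified characters whose Frobenius eigenvalue is not a power of $q$. So this module has no $T$-cohomology. The map
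\[
\GL_n\times\prod_i\mM(\kappa_i,q)\longrightarrow\mM(n,q),
\]
given by conjugating the direct sum, is therefore surjective on tangent spaces and injective on obstruction spaces at $(1,(V_i))$. Hence it is smooth there.

Let $B_m$ be the completed local ring, at $(\xi-1)^m\bmod\lambda$, of the scheme of monic polynomials $f$ of degree $m$ with $f(\xi)\mid f(\xi^q)$. A lift of $V_i$ to an Artin ring $A$ is cyclic under $\Sigma$, so it is identified with $A[\xi]/f$. Then $\Phi(g(\xi))=u\,g(\xi^q)$ for a unit $u$, and such a map exists precisely when $f(\xi)\mid f(\xi^q)$. The unit and the framing may be chosen freely. Thus the deformation ring of $V_i$ is a power series ring over $B_{\kappa_i}$.

The set of roots of such an $f$ is stable under $q$-th powers. So $B_m$ is finite over $\mO$, and its $\overline L$-points are the polynomials $\prod_o\prod_{\zeta\in o}(\xi-\zeta)^{k_o}$ with $\sum_o k_o|o|=m$. We may assume that they are defined over $\mO$.

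By flatness, the formal branches of $\mM(n,q)$ at $V$ are now indexed by the arrays $(k_{i,o})$ with $\sum_o k_{i,o}|o|=\kappa_i$. They are formally smooth over $\mO$. They all have the same special fiber, which must be the completion of $D_\kappa$. A branch lies on $C_\tau$ if and only if, for each $o$, the nonzero $k_{i,o}$ form the partition $\tau(o)$. The number of such arrays is the coefficient of $\prod_i t_i^{\kappa_i}$ in Definition \ref{def:b}.
\end{proof}

\subsection{Fixing the determinant}

Put $\mM=\prod_\delta\mM(n_\delta,q_\delta)$, and let $C_\tau$ and $D_{\tb}$ be the products of the components above. Let $R^{\square,\tb}$ be the quotient of $R^\square/\lambda$ cut out by $D_{\tb}$, and put $R^{\square,\tb,\chi}=R^{\square,\tb}\otimes_{R^\square}R^{\square,\chi}$. The latter ring need not be reduced.

Fix a Frobenius element $\varphi\in G_K$. Its transfer to $G_\delta^{\mathrm{ab}}$ is $\varphi_\delta^{[I_K:I_\delta]}$ times an element of inertia. By the formula for the determinant of an induced representation, $\det\rho(\varphi)$ is given by a function on $\mM$ of the form
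\begin{equation}\label{eq:det}
\Delta=c\prod_\delta\det(\Phi_\delta)^{u_\delta}\det(\Sigma_\delta)^{u'_\delta},\qquad c\in\mO^\times,\quad u'_\delta\in\Z .
\end{equation}
For a closed subscheme $Y\subset\mM$, let $Y^\chi$ be the subscheme on which $\Delta=\chi(\varphi)$. The character $\det\rho|_{I_K}$ is constant on $D_{\tb}$, so $D_{\tb}^\chi$ cuts out $R^{\square,\tb,\chi}$.

\begin{proposition}\label{prop:local}
We have $\red Z(R^{\square,\tau})=\sum_{\tb}b(\tau,\tb)Z(R^{\square,\tb})$. If $\det\tau=\chi|_{I_K}$, then
\[
\red Z(R^{\square,\tau,\chi})=\sum_{\tb}b(\tau,\tb)Z(R^{\square,\tb,\chi}).
\]
Otherwise $R^{\square,\tau,\chi}=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:tame} and excellence, $\operatorname{Spec}R^\square\to\mM$ is a regular morphism. The pullback of $C_\tau$ is therefore reduced and $\mO$-flat, and the locus of type $\tau$ is open and dense in it. Since $R^\square[1/p]$ is Jacobson, this pullback is $\operatorname{Spec}R^{\square,\tau}$. The first formula follows from Proposition \ref{prop:red} by flat pullback. The last assertion is clear.

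Suppose that $\det\tau=\chi|_{I_K}$. Let $\mathbb G_m$ act on $\mM$ by scaling all the $\Phi_\delta$. The function $\Delta$ is homogeneous of degree $a=\sum n_\delta u_\delta>0$. For a stable closed subscheme $Y$, the action map $\mathbb G_m\times Y^\chi\to Y$ is thus a base change of the $a$-th power map of $\mathbb G_m$. It is finite and faithfully flat, and \'etale in characteristic $0$.

Hence $C_\tau^\chi$ is $\mO$-flat and reduced, and the locus of type $\tau$ is dense in it. As before, it cuts out $R^{\square,\tau,\chi}$. Flat pullback along the action map gives $[C^\chi_\tau\otimes\F]=\sum b(\tau,\tb)[D^\chi_{\tb}]$, and we pull this back to $R^\square$.
\end{proof}

\section{Representation theory of $\GL_n(K)$}\label{sec:Rep}

\subsection{Restriction to $\GL_n(\mO_K)$}

Let $\KK_j\subset\KK$, $j\ge1$, be the principal congruence subgroups. Call a virtual admissible $\overline L$-representation $\Pi$ of $\KK$ \emph{virtually projective} if, for every $j$, the character of $\Pi^{\KK_j}$ vanishes on the elements of $\KK/\KK_j$ of order divisible by $p$. This section proves the following.

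\begin{proposition}\label{prop:proj}
Every $\Pi_{\tb}$ is virtually projective.
\end{proposition}

Let $\mathcal R_n$ be the group of virtual admissible representations of $\GL_n(\mO_K)$ spanned by restrictions of finite length representations of $\GL_n(K)$. By the Iwasawa decomposition, parabolic induction makes $\mathcal R=\bigoplus_n\mathcal R_n$ a commutative torsion-free ring. Unramified twists have the same class in $\mathcal R$. The virtually projective classes form a subring. This follows from the formula for an induced character, since the unipotent radicals are pro-$l$ groups.

The pairs $(\delta,o)$ index the irreducible representations $r_{\delta,o}$ of $W_K$ up to unramified twist, and $\delta$ occurs in $r_{\delta,o}$ with multiplicity $|o|$. Let $\pi_{\delta,o}$ be the supercuspidal representation corresponding to $r_{\delta,o}$. Write $\St_k(\pi)$ and $\Speh_k(\pi)$ for the generalized Steinberg and Speh representations attached to a segment of length $k$. Then $\pi_\tau=\prod_{\delta,o,i}\St_{\tau(\delta,o)_i}(\pi_{\delta,o})$ in $\mathcal R$. Define series in $\mathcal R[\![t]\!]$ by
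\[
S_{\delta,o}(t)=\sum_{k\ge0}\St_k(\pi_{\delta,o})t^k,\qquad
\Gamma_\delta(t)=\sum_{m\ge0}\Gamma_{\delta,m}t^m=\prod_oS_{\delta,o}(t^{|o|}).
\]
Expanding $\prod_i\Gamma_\delta(t_i)$ and comparing with Definition \ref{def:b}, we find
\begin{equation}\label{eq:Pi}
\Pi_{\tb}=\prod_\delta\prod_i\Gamma_{\delta,\tb(\delta)_i}.
\end{equation}

For $\pi$ supercuspidal, Zelevinsky's theory \cite{Ze} provides irreducible representations $\pi^{(k,i)}$, $0\le i<k$, which satisfy
\[
\St_{k-i}(\pi)\cdot\Speh_i(\pi)=\pi^{(k,i)}+\pi^{(k,i-1)}\qquad(0\le i\le k)
\]
in $\mathcal R$, where $\pi^{(k,-1)}=\pi^{(k,k)}=0$. They are the constituents of the representations induced from two adjacent segments. Taking alternating sums gives, for $k\ge1$,
\[
\sum_i(-1)^i\St_{k-i}(\pi)\Speh_i(\pi)=0,\qquad
\sum_i(-1)^i(k-i)\St_{k-i}(\pi)\Speh_i(\pi)=\sum_i(-1)^i\pi^{(k,i)}.
\]
So the coefficient of $t^k$ in $tS'_{\delta,o}/S_{\delta,o}$ is $\sum_i(-1)^i\pi_{\delta,o}^{(k,i)}$. Therefore
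\begin{equation}\label{eq:log}
\frac{t\Gamma'_\delta(t)}{\Gamma_\delta(t)}=\sum_{m\ge1}\Psi_{\delta,m}t^m,\qquad
\Psi_{\delta,m}=\sum_{k|o|=m}|o|\sum_{i=0}^{k-1}(-1)^i\pi_{\delta,o}^{(k,i)} .
\end{equation}

\subsection{The Lubin--Tate tower}

Let $\mathrm{LT}_j$ be the geometric generic fiber of the deformation space of a one-dimensional formal $\mO_K$-module of height $n$, with Drinfeld structure of level $j$. Let $\mathbb D$ be the central division algebra over $K$ of invariant $1/n$. The group $\KK\times\mO_{\mathbb D}^\times\times I_K$ acts on $H^i=\varinjlim_jH^i_c(\mathrm{LT}_j,\overline L)$. We use two known results, both valid for every $K$.

\begin{theorem}\label{thm:LT}\leavevmode
\begin{enumerate}
\item \textup{(\cite[Proposition 2.1.3 and Appendix A]{D12})} The complex $R\Gamma_c(\mathrm{LT}_j,\Z_p)$ is a perfect complex of $\Z_p[\KK/\KK_j]$-modules, on which $\mO_{\mathbb D}^\times\times I_K$ acts in the derived category.
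\item \textup{(Boyer \cite{Bo1,Bo2}; see \cite[Th\'eor\`eme 4.1.2]{D07})} Let $\varrho$ be the irreducible representation of $\mathbb D^\times$ corresponding to $\St_k(\pi)$ under Jacquet--Langlands. As representations of $\KK\times I_K$,
\[
\Hom_{\mO_{\mathbb D}^\times}(\varrho,H^{n-1+i})\cong\pi^{(k,i)}\otimes\operatorname{rec}(\pi)\qquad(0\le i<k),
\]
and the left side vanishes for all other $i$.
\end{enumerate}
\end{theorem}

Part (1) reflects the fact that $\mathrm{LT}_j\to\mathrm{LT}_0$ is an \'etale $\KK/\KK_j$-torsor. The references use the tower with quasi-isogenies of all heights, whose cohomology is compactly induced from $\mO_{\mathbb D}^\times$ to $\mathbb D^\times$; we have restated their results for height zero. Depending on conventions, some factors in (2) are replaced by their contragredients. This at most exchanges $\delta$ and its dual below.

\begin{proof}[Proof of Proposition \ref{prop:proj}]
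By \eqref{eq:log}, $m\Gamma_{\delta,m}=\sum_{a=1}^m\Psi_{\delta,a}\Gamma_{\delta,m-a}$. By induction and \eqref{eq:Pi}, it suffices to show that $\Psi_{\delta,m}$ is virtually projective. Let $n$ be its degree in $\mathcal R$.

Let $J\subset\mO_{\mathbb D}^\times$ be the preimage of the prime-to-$p$ part of the multiplicative group of the residue field. The group $J\times\widetilde P_K$ has pro-order prime to $p$, so each of its elements is a $p^a$-th power for all $a$. The endomorphism ring $\mathcal A$ of the perfect complex $R\Gamma_c(\mathrm{LT}_j,\Z_p)$ is finite over $\Z_p$. The image of $J\times\widetilde P_K$ in each $(\mathcal A/p^a)^\times$ has order prime to $p$. Hence its image in $\mathcal A^\times$ is finite of order prime to $p$.

After a finite extension of $\Z_p$, each isotypic part for this group is therefore a direct summand of the complex, and is again perfect. It follows that
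\[
\sum_i(-1)^i\Hom_{J\times\widetilde P_K}(\vartheta\otimes\delta,H^i)
\]
is virtually projective for every irreducible representation $\vartheta$ of $J$.

Sum over representatives $\vartheta$ of the $\mO_{\mathbb D}^\times$-orbits. This is a finite sum at each level. The quotients $\mO_{\mathbb D}^\times/J$ and $\mathbb D^\times/\mO_{\mathbb D}^\times$ are cyclic. So at both steps an irreducible representation restricts to a single orbit with multiplicity one, and
\[
\bigoplus_\vartheta\Hom_J(\vartheta,H^i)\cong\bigoplus_\varrho\Hom_{\mO_{\mathbb D}^\times}(\varrho,H^i),
\]
where $\varrho$ runs over the irreducible representations of $\mathbb D^\times$ up to unramified twist. By Theorem \ref{thm:LT}(2), our sum equals $(-1)^{n-1}\Psi_{\delta,m}$.
\end{proof}

\section{The Breuil--M\'ezard conjecture}\label{sec:BM}

\subsection{The mod $\lambda$ cycle maps}

Suppose that $\sbar\in\mathrm R_\F(\KK)$ factors through $\KK/\KK_j$, and let $\beta_{\sbar}$ be its Brauer character. Put
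\[
\langle\sbar,\Pi_{\tb}\rangle=\frac1{[\KK:\KK_j]}\sum_g\beta_{\sbar}(g^{-1})\tr\big(g\mid\Pi_{\tb}^{\KK_j}\big),
\]
where $g$ runs over the elements of $\KK/\KK_j$ of order prime to $p$. By Proposition \ref{prop:proj},
\begin{equation}\label{eq:pair}
\langle\red\sigma,\Pi_{\tb}\rangle=\dim\Hom_\KK(\sigma,\Pi_{\tb})\qquad(\sigma\in\mathrm R_L(\KK)).
\end{equation}
Since $\red$ is surjective \cite[Theorem 33]{Se}, the pairing is integral and independent of $j$.

\begin{theorem}\label{thm:BM}
Conjecture \ref{conj:BM} holds, and the unique maps satisfying it are
\[
\cycb(\sbar)=\sum_{\tb}\langle\sbar,\Pi_{\tb}\rangle Z(R^{\square,\tb}),\qquad
\cycb^{\chi}(\sbar)=\sum_{\tb}\langle\sbar,\Pi_{\tb}\rangle Z(R^{\square,\tb,\chi}).
\]
The map $\red\circ\cyc^\chi$ on all of $\mathrm R_L(\KK)$ factors through $\mathrm R_\F(\KK)$ if and only if $p\nmid q-1$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:local} gives
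\[
\red\cyc(\sigma)=\sum_{\tb}\dim\Hom_\KK(\sigma,\Pi_{\tb})\,Z(R^{\square,\tb}).
\]
If $\sigma$ has central character $\omega_\chi$, it occurs only in those $\pi_\tau$ with $\det\tau=\chi|_{I_K}$, so the same formula holds with $\chi$ fixed. Now apply \eqref{eq:pair}.

The map $\cycb$ is unique because $\red$ is surjective. For $\cycb^{\chi}$ it suffices to show that $\red\mathrm R_L(\KK)_\chi$ spans $\mathrm R_\F(\KK)_\chi\otimes\Q$. Work at a finite level. Let $P$ be an integral combination of projective covers over $\mO$ of irreducibles in $\mathrm R_\F(\KK)_\chi$, and suppose that $P$ is orthogonal to $\mathrm R_L(\KK)_\chi$. Then the $\omega_\chi$-part of $P\otimes L$ is zero. The character of $P$ vanishes on $p$-singular elements, so on $p$-regular elements it is a multiple of the character of this part. Hence $P=0$, as required.

If $p\nmid q-1$, then $\mO_K^\times$ has pro-order prime to $p$, and distinct central characters have distinct reductions. We can then extend $\cycb^{\chi}$ by zero.

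Suppose that $p\mid q-1$, and take $j$ large. For each lift $\omega$ of $\overline\omega_\chi$ let $\sigma_\omega=\Ind_{\mO_K^\times\KK_j}^{\KK}\omega$. These all have the same reduction $\sbar$. For some $\omega$ the cycle $\cyc(\sigma_\omega)$ is effective and nonzero. So $\langle\sbar,\Pi_{\tb}\rangle\ge0$ for all $\tb$, with strict inequality for some $\tb$ such that $R^{\square,\tb}\ne0$. Thus $\red\cyc^\chi(\sigma_{\omega_\chi})\ne0$. On the other hand there is a lift $\omega\ne\omega_\chi$, and $\cyc^\chi(\sigma_\omega)=0$.
\end{proof}

\subsection{The main theorem}

By Theorem \ref{thm:BM} and Proposition \ref{prop:local}, Theorem \ref{intro:main} is a consequence of the following.

\begin{theorem}\label{thm:main}
If $\rb$ is semisimple, then for every mod $p$ inertia type $\tb$,
\[
e(R^{\square,\tb})=\#\{A\subset\Omega(\rb)\ \text{acyclic}:\tb_A=\tb\},\qquad
e(R^{\square,\tb,\chi})=p^{v(\tb)}e(R^{\square,\tb}).
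\]
\end{theorem}

We deduce it from a statement about the varieties $D_\kappa$ over $k=\overline\F$. Write $e_P(Y)$ for the multiplicity of a scheme $Y$ at a point $P$, taken to be $0$ if $P\notin Y$.

\begin{proposition}\label{prop:main}\leavevmode
\begin{enumerate}
\item Let $P=(1,\Phi_0)\in\mM(n,q)(k)$ with $\Phi_0=\operatorname{diag}(\alpha_1,\dots,\alpha_n)$, and let $\Omega=\{(i,j):\alpha_i=q\alpha_j\}$. Then $e_P(D_\kappa)$ is the number of acyclic $A\subset\Omega$ whose chains have sizes $\kappa_1,\kappa_2,\dots$.
\item If $P\in\mM(k)$ is a product of such points and $\Delta(P)=\overline\chi(\varphi)$, then $e_P(D^\chi_{\tb})=p^{v(\tb)}e_P(D_{\tb})$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:main} $\Rightarrow$ Theorem \ref{thm:main}]
Under Lemma \ref{lem:tame}, each $\rb_i$ corresponds to an unramified character $\varphi_\delta\mapsto\alpha_i$ of some $T_\delta$. The cyclotomic twist multiplies $\alpha_i$ by $q_\delta$. So $\Omega(\rb)$ is the disjoint union over $\delta$ of sets as in (1), and the graph of $A$ decomposes accordingly. Multiplicities are multiplicative in products, and are unchanged by completion and by adjoining formal variables.
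\end{proof}

The set $\Omega$ is a union of rectangles, no two of which share a row or a column, and each path turns in at most one of them. Only the relative order of indices with the same $\alpha_i$ therefore affects the graphs. From now on we assume that equal $\alpha_i$ are consecutive.

\section{Tangent cones at semisimple points}\label{sec:cone}

\subsection{Stable flags}

Put $\fg=M_n$, $N=\Sigma-1$ and $\phi(N)=(1+N)^q-1$. Let $\nu=(\nu_1,\dots,\nu_s)$ be non-negative integers with sum $n$. Let $\mathcal F$ be the variety of flags $0=F_0\subset\dots\subset F_s$ with $\dim F_a/F_{a-1}=\nu_a$. Let $\fp_F\subset\fg$ be the stabilizer of $F$, and let $\fn_F$ consist of the matrices sending each $F_a$ into $F_{a-1}$. The scheme
\[
E=\{(F,N,\Phi):N\in\fn_F,\ \Phi\in\fp_F^\times\}
\]
is smooth of dimension $n^2+\operatorname{rank}\fn_F$, and its projection $\pi$ to $\fg\times\GL_n$ is proper. The bundle $\fn_F$ on $E$ has the section
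\[
\mathsf s=\Phi N\Phi^{-1}-\phi(N),
\]
whose zero scheme maps to $\mM(n,q)$. This zero scheme may have excess dimension, so we use the localized top Chern class $\mathbb Z(\mathsf s)$ of \cite[\S14.1]{Fu}. It has dimension $n^2$. Its pushforward to $\mM(n,q)$ is of top dimension, and is therefore a well-defined cycle. The construction commutes with flat pullback and with restriction to Cartier divisors \cite[Theorems 6.2 and 6.4]{Fu}.

\begin{lemma}\label{lem:flags}
Over $k$ we have $\pi_*\mathbb Z(\mathsf s)=\sum_\kappa M_{\kappa\nu}[D_\kappa]$, where $M_{\kappa\nu}$ is the coefficient of $t_1^{\nu_1}\cdots t_s^{\nu_s}$ in $\mathsf e_\kappa$.
\end{lemma}

\begin{proof}
The construction makes sense over $\mO$ \cite[\S20.1]{Fu}, where it gives a combination of the unipotent components $C_\kappa$. By Proposition \ref{prop:red} it suffices to show that the coefficient of $C_\kappa$ is $M_{\kappa\nu}$.

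The local ring of $\mM(n,q)$ at the generic point of $C_\kappa$ is a field of characteristic $0$. There $\Phi$ has distinct eigenvalues, and $\log\Sigma$ links its eigenlines into chains of sizes $\kappa_i$. The scheme of $\Phi$-stable flags is \'etale. Its geometric points are the labelings of the eigenlines in which the label $a$ is used $\nu_a$ times. The condition $N\in\fn_F$ says that the labels are strictly monotone along each chain, in the direction prescribed by $\log\Sigma$. So over this generic point the zero scheme of $\mathsf s$ is reduced, of the expected dimension, and of degree $M_{\kappa\nu}$.
\end{proof}

\subsection{Degeneration to the tangent cone}

Let $\fh\subset\fg$ be the centralizer of $\Phi_0$, and put $d=\dim\fh$. Let $U\subset\fh^\times$ be the open neighborhood of $\Phi_0$ consisting of those $\Phi$ with the following property. If $a$ is an eigenvalue of $\Phi$ on the $\alpha$-eigenspace of $\Phi_0$, and $q^ja$ is an eigenvalue on the $\beta$-eigenspace, with $j\in\{0,1\}$, then $\beta=q^j\alpha$.

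Put $S=\fg\times U$. The conjugation map $\GL_n\times S\to\fg\times\GL_n$ is smooth, since $\Ad\Phi-1$ is invertible on $\fg/\fh$. Hence $D_\kappa\cap S$ is reduced of pure dimension $d$, and has the same multiplicity at $P$ as $D_\kappa$. For the same reason $E|_S$ is smooth and Lemma \ref{lem:flags} holds over $S$. A flag stable under some $\Phi\in U$ is stable under $\Phi_0$. So $E|_S$ lies over the variety $\mathcal F_0$ of $\Phi_0$-stable flags.

Write $\fg=\fg'\oplus\fg''$, where $\fg'$ is the $q$-eigenspace of $\Ad\Phi_0$ and $\fg''$ is the sum of the other eigenspaces. Thus $\fg'$ consists of the matrices supported on $\Omega$. Over $\mathcal F_0$ there are corresponding splittings $\fn_F=\fn'_F\oplus\fn''_F$ and $\mathsf s=(\mathsf s',\mathsf s'')$. Substitute
\[
N=\epsilon X,\qquad\Phi=\Phi_0(1+\epsilon Y),\qquad X\in\fg,\quad Y\in\fh .
\]
This is the deformation of $S$ to its tangent space at $P$. Over it we have the smooth family of tuples $(\epsilon,F,X,Y)$ with $F\in\mathcal F_0$, $X\in\fn_F$, $Y\in\fh\cap\fp_F$ and $\Phi_0(1+\epsilon Y)\in U$. On this family
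\[
\mathsf s=\epsilon\,(\Ad\Phi_0-q)X+\epsilon^2\Big(\Ad\Phi_0[Y,X]-\tbinom q2X^2\Big)+O(\epsilon^3).
\]
So $(\epsilon^{-2}\mathsf s',\epsilon^{-1}\mathsf s'')$ extends across $\epsilon=0$. Call its value there $\mathsf s_0$.

If $X\in\fg'$, then $X^2$ lies in the $q^2$-eigenspace. Hence the zero locus of $\mathsf s_0$ maps into
\[
\mathcal I=\{(X,Y)\in\fg'\times\fh:\ X\text{ nilpotent},\ [Y,X]=\theta X^2\},
\]
where $\theta=\binom q2$ if $q=1$ in $k$, and $\theta=0$ otherwise. (Thus $\theta\ne0$ only if $p=2$ and $q\equiv3\bmod4$.) The same expansion shows that the tangent cone of each $D_\kappa\cap S$ at $P$ is supported in $\mathcal I$.

Let $\mathcal P_\kappa$ be the set of polynomials $\prod_i(\xi-y_i)^{\kappa_i}$ with $y_i\in k$. It is closed and irreducible, and its dimension is the number $\ell(\kappa)$ of parts of $\kappa$.

\begin{lemma}\label{lem:limit}
The variety $\mathcal I$ has pure dimension $d$. On an irreducible component where $X$ generically has Jordan type $\kappa$, every element of $\mathcal P_\kappa$ occurs as the characteristic polynomial of $Y$.
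\end{lemma}

\begin{proof}
A nilpotent $X\in\fg'$ has a Jordan basis consisting of eigenvectors of $\Phi_0$. So there are finitely many $\fh^\times$-orbits of such $X$. Identify the Jordan blocks with the modules $k[X]/X^{\kappa_i}$. For any scalars $y_i$, the operator acting by $y_i+\theta X^2\,d/dX$ on the $i$-th block is a solution $Y$. The solutions form an affine space under the centralizer of $X$ in $\fh$, whose unit group is the stabilizer of $X$. Each orbit thus contributes an irreducible set of dimension $d$.
\end{proof}

\subsection{Localization}

Let $z_1,\dots,z_n$ be variables. For a function $f:\{1,\dots,n\}\to\Z_{>0}$ put
\begin{equation}\label{eq:wt}
\wt_f(z)=\prod_{\substack{\alpha_i=\alpha_j\\ f(i)>f(j)}}\frac{1+z_i-z_j}{z_i-z_j}
\ \prod_{(i,j)\in\Omega}\big(1+[f(i)<f(j)]+z_i-z_j\big),
\end{equation}
where $[\,\cdot\,]$ is $1$ if the inequality holds and $0$ otherwise. We say that $f$ has \emph{content} $\nu$ if it takes each value $a$ exactly $\nu_a$ times.

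\begin{proposition}\label{prop:loc}
The sum of $\wt_f(z)$ over all $f$ of content $\nu$ is regular at $z=0$. Its value there is $\sum_\kappa M_{\kappa\nu}\,e_P(D_\kappa)$.
\end{proposition}

\begin{proof}
Push forward the localized top Chern class of $(\epsilon^{-2}\mathsf s',\epsilon^{-1}\mathsf s'')$ to the image of its zero scheme. By Lemma \ref{lem:limit}, all fibers of this image over the $\epsilon$-line have dimension at most $d$. We thus obtain a $(d+1)$-cycle with no component in $\epsilon=0$. Over $\epsilon\ne0$ it is the rescaled family $\sum M_{\kappa\nu}[D_\kappa\cap S]$. Restricting to $\epsilon=0$, we see that the $d$-cycle $\pi_*\mathbb Z(\mathsf s_0)$ is the same combination of the tangent cones. Its degree is therefore $\sum M_{\kappa\nu}e_P(D_\kappa)$.

Let the diagonal torus act on $\fg\times\fh$ by conjugation, with equivariant parameters $z_i$. Let $\mathbb G_m$ act by scaling, with parameter $\hbar$. The section $\mathsf s_0$ is equivariant if $\mathbb G_m$ has weight $2$ on $\fn'_F$ and weight $1$ on $\fn''_F$. Equivariant and ordinary Chow groups of $\mathcal I$ agree in top dimension. So the equivariant class $Q(z,\hbar)$ of the cycle $\pi_*\mathbb Z(\mathsf s_0)$ in $\fg\times\fh$ is the pushforward of the equivariant top Chern class of $\fn_F$. It is a polynomial, and $Q(0,1)$ is the degree of the cycle.

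The fixed points of $\mathcal F_0$ are the coordinate flags $F_a=\langle e_i:f(i)\le a\rangle$, with $f$ of content $\nu$. We apply the localization formula \cite{EG}. At the point $f$, the tangent weights of $\mathcal F_0$ are the $z_i-z_j$ with $\alpha_i=\alpha_j$ and $f(i)>f(j)$. The remaining factors are as follows.
\begin{itemize}
\item The quotient $\fh/(\fh\cap\fp_F)$ gives $\hbar+z_i-z_j$ for the same pairs.
\item The quotient $\fg/\fn_F$ gives $\hbar+z_i-z_j$ whenever $f(i)\ge f(j)$.
\item The bundle $\fn_F$ gives a factor whenever $f(i)<f(j)$. It is $2\hbar+z_i-z_j$ if $(i,j)\in\Omega$, and $\hbar+z_i-z_j$ otherwise.
\end{itemize}
Hence $Q(z,1)=\prod_{(i,j)\notin\Omega}(1+z_i-z_j)\cdot\sum_f\wt_f(z)$, and the proposition follows.
\end{proof}

\subsection{The determinant}

\begin{proof}[Proof of Proposition \ref{prop:main}(2)]
First consider a single factor, with coordinate $Y=\Phi_0^{-1}\Phi-1$ on $U$. Take a point of $D_\kappa\cap S$ at which $N$ has Jordan type $\kappa$. Such points are dense. With $V=k^n$, the map $N$ induces surjections $N^jV/N^{j+1}V\to N^{j+1}V/N^{j+2}V$ which multiply the eigenvalues of $\Phi$ by $q$. So these eigenvalues form strings $a_i,qa_i,\dots,q^{\kappa_i-1}a_i$. By the definition of $U$, each string gives a single eigenvalue of $Y$, repeated $\kappa_i$ times.

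Thus the characteristic polynomial of $Y$ lies in $\mathcal P_\kappa$ on all of $D_\kappa\cap S$. This condition is closed and stable under scaling, so it also holds on the tangent cone.

An irreducible component of the tangent cone is a component of $\mathcal I$, say of generic Jordan type $\kappa'$. Since $X$ has rank at most $n-\ell(\kappa)$ on it, we have $\ell(\kappa')\ge\ell(\kappa)$. Lemma \ref{lem:limit} gives $\mathcal P_{\kappa'}\subset\mathcal P_\kappa$, and comparing dimensions gives equality. So every component of the tangent cone maps onto $\mathcal P_\kappa$.

Now take the product over $\delta$. We may assume $P\in D_{\tb}$. Since $\Delta$ is invariant under conjugation, we may work in the local ring $(B,\mathfrak m)$ of $\prod_\delta(D_{\tb(\delta)}\cap S_\delta)$ at $P$. There \eqref{eq:det} gives
\[
g:=\Delta/\Delta(P)-1=\prod_\delta\det(1+Y_\delta)^{u_\delta}-1=c_1+c_2+\cdots,
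\]
with $c_j$ homogeneous of degree $j$. On $\prod_\delta\mathcal P_{\tb(\delta)}$ we have
\[
1+\sum_jc_jt^j=\prod_{\delta,i}(1+ty_{\delta,i})^{u_\delta\tb(\delta)_i}.
\]
Put $a=p^{v(\tb)}$. Then $c_j$ vanishes for $j<a$, and $c_a$ is the $a$-th power of a nonzero linear form in the $y_{\delta,i}$. Since $B$ is reduced, $g\in\mathfrak m^a$. Its initial form $c_a$ vanishes on no component of the tangent cone.

Let $\underline x$ consist of $\dim B-1$ general elements of $\mathfrak m$. Then $g$ and the $a$-th powers of these elements generate a reduction of $\mathfrak m^a$, so $e(g,\underline x;B)=a\,e(B)$. Also $g$ is a non-zero-divisor, and $\underline x$ generates a reduction of the maximal ideal of $B/g$. Hence $e(B/g)=e(g,\underline x;B)=a\,e(B)$.
\end{proof}

\section{Counting lattice paths}\label{sec:paths}

\subsection{Exchange relations}

Let $x_1,\dots,x_n$ and $y_1,\dots,y_n$ be variables. For $f,g:\{1,\dots,n\}\to\Z_{>0}$ put
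\[
Z_{f,g}(x,y)=\sum_A\prod_{(i,j)\in\Omega\setminus A}(x_i-y_j),
\]
where $A$ runs over the subsets of $\Omega$ such that $f(i)<g(j)$ for every arrow $i\to j$ of $A$.

Call a maximal set of indices with the same $\alpha_i$ a \emph{block}. Let $W\subset S_n$ be the subgroup preserving each block, and $w_0$ its longest element. It acts on functions by $wf=f\circ w^{-1}$.

\begin{lemma}\label{lem:corner}
If $f$ is weakly decreasing and $g$ is weakly increasing on each block, then
\[
Z_{f,g}(x,y)=\prod_{(i,j)\in\Omega}\big(x_i-y_j+[f(i)<g(j)]\big).
\]
\end{lemma}

\begin{proof}
Let $\Omega^+=\{(i,j)\in\Omega:f(i)<g(j)\}$. Within each rectangle of $\Omega$, this set is stable under increasing $i$ or $j$. We must show that all arrows of $A$ lie in $\Omega^+$ if and only if $A\subset\Omega^+$.

If $i\to j$ is an arrow, the path from row $i$ first turns at some $(i,j_1)\in A$ with $j_1\le j$. This proves the ``if'' part. Conversely, let $(i,j)$ be a minimal element of $A\setminus\Omega^+$ for the product order. There is no box of $A$ to its left in row $i$, or above it in column $j$. So $i\to j$ is an arrow outside $\Omega^+$.
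\end{proof}

For a simple reflection $s=(a\ \,a+1)\in W$, define operators on rational functions of $z$ by
\[
\partial_s=\frac{1}{z_a-z_{a+1}}(1-s),\qquad\sT_s=s+\partial_s,\qquad\sT^\vee_s=s-\partial_s .
\]
Each of the two families satisfies the Coxeter relations: these are the standard polynomial representations of the degenerate affine Hecke algebra. They therefore define actions $w\mapsto\sT_w$ and $w\mapsto\sT^\vee_w$ of $W$. On polynomials in $(x,y)$ we let $\sT$ act on $x$ and $\sT^\vee$ on $y$.

\begin{lemma}\label{lem:YB}
We have $Z_{wf,w'g}=\sT_w\sT^\vee_{w'}Z_{f,g}$ for all $w,w'\in W$.
\end{lemma}

\begin{proof}
Work in the group algebra of the permutations of $\{1,\dots,n,1',\dots,n'\}$. The elements $R_{ab}(u)=u+(a\ b)$ satisfy the Yang--Baxter equation
\[
R_{ab}(u-v)R_{ac}(u)R_{bc}(v)=R_{bc}(v)R_{ac}(u)R_{ab}(u-v).
\]
Let $\mathbf R(x,y)$ be the product of the $R_{ij'}(x_i-y_j)$ over $(i,j)\in\Omega$. We order the factors so that they act from the bottom row to the top, and from left to right within each row. Then
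\[
\mathbf R(x,y)=\sum_{A\subset\Omega}\ \prod_{(i,j)\in\Omega\setminus A}(x_i-y_j)\cdot w_A,
\]
where $w_A$ is a permutation such that $w_A(i)=j'$ if and only if $i\to j$ is an arrow of $A$. So $Z_{f,g}=\Lambda_{f,g}(\mathbf R)$, where the linear form $\Lambda_{f,g}$ is $1$ on those $w$ for which $w(i)=j'$ implies $f(i)<g(j)$, and $0$ on all other permutations.

Let $s=(a\ \,a+1)\in W$, and let $s'$ be the same transposition of primed letters. From the definition,
\[
\Lambda_{f,g}(sw)=\Lambda_{f,g}(ws')=\Lambda_{f,g}(w),\quad
\Lambda_{f,g}(ws)=\Lambda_{sf,g}(w),\quad
\Lambda_{f,g}(s'w)=\Lambda_{f,sg}(w).
\]
Rows $a$ and $a+1$ meet $\Omega$ in the same columns, and their factors can be regrouped column by column. Applying the Yang--Baxter equation in each column gives
\[
(1+\beta s)\,\mathbf R(x,y)=\mathbf R(sx,y)\,(1+\beta s),\qquad\beta=x_a-x_{a+1}.
\]
Hence $(1+\beta)Z_{f,g}(x,y)=Z_{f,g}(sx,y)+\beta Z_{sf,g}(sx,y)$. Replacing $x$ by $sx$, we get $Z_{sf,g}=\sT_sZ_{f,g}$.

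In the same way, columns $a$ and $a+1$ give
\[
(1+\gamma s')\,\mathbf R(x,y)=\mathbf R(x,sy)\,(1+\gamma s'),\qquad\gamma=y_a-y_{a+1}.
\]
Hence $Z_{f,g}(x,y)+\gamma Z_{f,sg}(x,y)=(1+\gamma)Z_{f,g}(x,sy)$, that is, $Z_{f,sg}=\sT^\vee_sZ_{f,g}$.
\end{proof}

\subsection{A symmetrization formula}

The next identity is an algebraic form of the duality between characteristic classes of opposite Schubert cells in \cite{AMSS}. Put
\[
c_W=\prod_{\alpha_i=\alpha_j,\ i>j}\frac{1+z_i-z_j}{z_i-z_j}.
\]

\begin{lemma}\label{lem:sym}
For rational functions $F$ and $G$ of $z$,
\[
\sum_{w\in W}\sT_{ww_0}(F)\,\sT^\vee_w(G)=\sum_{w\in W}w\big(c_W\cdot w_0(F)\cdot G\big).
\]
In particular $\sum_{w\in W}w(c_W)=|W|$.
\end{lemma}

\begin{proof}
For $s=(a\ \,a+1)$, the expression
\[
FG+\sT_s(F)\sT^\vee_s(G)=FG+s(FG)+\frac{F\,s(G)-G\,s(F)}{z_a-z_{a+1}}-\partial_s(F)\partial_s(G)
\]
is invariant under $s$. Pairing the terms $w$ and $sw$, we see that the left side of the lemma is $W$-invariant.

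Expand it as $\sum_{u,u'}c_{u,u'}\,uw_0(F)\,u'(G)$, with coefficients independent of $F$ and $G$. They are unique, by linear independence of automorphisms. Invariance therefore gives $c_{wu,wu'}=w(c_{u,u'})$.

The operators $\sT_w$ and $\sT^\vee_w$ involve only elements $\le w$ in the Bruhat order. So the term $w$ contributes to $c_{u,u'}$ only if $u'\le w\le u$. Thus $c_{1,u'}=0$ for $u'\ne1$, and $c_{1,1}$ is the coefficient of $w_0$ in $\sT_{w_0}$. The coefficient of $s$ in $\sT_s$ is $1-(z_a-z_{a+1})^{-1}$, so a reduced word for $w_0$ gives $c_{1,1}=c_W$. For the last assertion take $F=G=1$.
\end{proof}

\subsection{Proof of the main proposition}

\begin{proof}[Proof of Proposition \ref{prop:main}(1)]
Let $g$ be weakly increasing on each block, with stabilizer $W_g$. Lemma \ref{lem:YB} gives $Z_{wg,wg}=\sT_{ww_0}\sT^\vee_wZ_{w_0g,g}$, and Lemma \ref{lem:corner} evaluates $Z_{w_0g,g}$. Write this polynomial as a sum of products $F(x)G(y)$, substitute $x_i=z_i+1$ and $y_i=z_i$, and apply Lemma \ref{lem:sym}. We obtain
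\[
|W_g|\sum_{f\in Wg}Z_{f,f}(z+1,z)=\sum_{w\in W}w\Big(c_W\prod_{(i,j)\in\Omega}\big(1+[g(i)<g(j)]+z_i-z_j\big)\Big).
\]
The expression in parentheses is $c_{W_g}\wt_g$, where $c_{W_g}$ is the analog of $c_W$ for $W_g$. The function $\wt_g$ is $W_g$-invariant, and $\sum_{w\in W_g}w(c_{W_g})=|W_g|$. Therefore
\[
\sum_{f\in Wg}Z_{f,f}(z+1,z)=\sum_{f\in Wg}\wt_f(z).
\]

Sum over the orbits of content $\nu$ and put $z=0$. The left side counts the pairs $(A,f)$ such that $f$ has content $\nu$ and increases strictly along the arrows of $A$. If $A$ has a cycle, there is no such $f$. If $A$ is acyclic with chains of sizes $\kappa(A)$, there are $M_{\kappa(A)\nu}$ of them. Proposition \ref{prop:loc} evaluates the right side. Since $\nu$ is arbitrary, we conclude that
\[
\sum_{A\ \text{acyclic}}\mathsf e_{\kappa(A)}=\sum_\kappa e_P(D_\kappa)\,\mathsf e_\kappa .
\]
The $\mathsf e_\kappa$ are linearly independent. This proves the proposition, and with it Theorem \ref{thm:main}.
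\end{proof}

\section{Examples and comparison with the non-semisimple case}\label{sec:compare}

\subsection{The trivial representation}

Let $q\equiv1\bmod p$ and let $\rb$ be trivial, so that $\Omega(\rb)$ is the whole array. Only $A=\emptyset$ has no arrows. Transposing $A$ reverses its arrows.

For $n=2$, the graph $1\to2$ arises from $\{(1,2)\}$ and $\{(1,2),(2,2)\}$. So the types $(1,1)$ and $(2)$ have multiplicities $1$ and $4$.

For $n=3$ the counts are as follows.
\[
\begin{array}{c|ccc|ccc}
\text{graph}&1\to2&1\to3&2\to3&1\to2\to3&1\to3\to2&2\to1\to3\\ \hline
\text{number of }A&12&4&2&12&4&20
\end{array}
\]
The types $(1,1,1)$, $(2,1)$ and $(3)$ thus have multiplicities $1$, $36$ and $72$. For $p>3$, the reductions of the three unipotent representations of $\GL_3(\F_q)$ have $\mu_{\sbar}(\rb)=1$, $38$ and $109$.

If $\tau$ is a sum of three distinct characters of $p$-power order, each extending to $G_K$, then $\mathsf m_1^3=\mathsf m_3+3\mathsf m_{21}+6\mathsf m_{111}$ gives $e(R^{\square,\tau}/\lambda)=186$. This is $3!$ times the degree $31$ of the variety of commuting $3\times3$ matrices (compare \cite{GZ}). With a compatible fixed determinant, the multiplicity is $186$ for $p\ne3$ and $330$ for $p=3$.

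\subsection{Representations which are not semisimple}

\begin{corollary}\label{cor:bound}
Let $\rb$ be arbitrary, and let $A$ run over the acyclic subsets of $\Omega(\rb^{\mathrm{ss}})$. Then
\[
e(R^{\square,\tau}/\lambda)\le\sum_Ab(\tau,\tb_A),\qquad
e(R^{\square,\tau,\chi}/\lambda)\le\sum_Ap^{v(\tb_A)}b(\tau,\tb_A),
\]
where $\det\tau=\chi|_{I_K}$ in the second inequality. These are the best possible bounds depending only on $\rb^{\mathrm{ss}}$.
\end{corollary}

\begin{proof}
The point of $\mM$ defined by $\rb^{\mathrm{ss}}$ lies in the closure of the conjugacy class of the point defined by $\rb$. The schemes $D_{\tb}$ and $D^\chi_{\tb}$ are equidimensional and stable under conjugation, and multiplicity is upper semicontinuous. Now apply Proposition \ref{prop:local} and Theorem \ref{thm:main}. Equality holds for $\rb=\rb^{\mathrm{ss}}$.
\end{proof}

For semisimple $\rb$, the numbers $e(R^{\square,\tb})$ depend on $p$ only through the set $\Omega(\rb)$. This fails without semisimplicity.

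\begin{example}\label{ex:nonss}
Let $n=2$ and $q\equiv1\bmod p$, and let $\rb$ be unramified with Frobenius $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Where the upper right entry of $\Phi$ is invertible, $D_{(2)}$ is the image of the finite map
\[
(a,b,c,d)\longmapsto(N,\Phi)=(dJ_c,\ a+bJ_c),\qquad J_c=\begin{pmatrix}c&1\\-c^2&-c\end{pmatrix}.
\]
Our point is the image of $(1,1,0,0)$. Near it, the coordinate ring of $D_{(2)}$ is generated by $b^{\pm1}$, $a\pm bc$, $c^2$, $d$ and $cd$. If $p$ is odd, these recover $a$ and $c$, so $e(R^{\square,(2)})=1$. If $p=2$, the variety is locally the product of a smooth surface with the surface $w^2=ud^2$, where $u=c^2$ and $w=cd$. Then $e(R^{\square,(2)})=2$.
\end{example}

\end{document}
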